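\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hX}{\widehat X}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}

\title{Tautological Systems and Reduction Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Lian, Song and Yau that the
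tautological system of a projective variety with finitely many orbits is
regular holonomic. Regularity is checked from the definition, by raising the
equations of the system to the $p$-th power modulo a prime $p$. The Fourier
transform and the stability theorems for regular holonomic modules are not
needed. We also prove their results on the singular locus, the rank, the
period integrals and the generators of the system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold on which a connected reductive group $G$ acts. The
period integrals of the Calabi--Yau (CY) hypersurfaces in $X$ are multivalued
functions on the space of anticanonical sections. They satisfy differential
equations of three kinds, which come from the equations of $X$, from the
action of $G$, and from scaling. Lian, Song and Yau \cite{LSY} attached such
equations to any equivariant embedding $\phi:X\hookrightarrow\PP V$ of a
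projective $G$-variety and any integer $\beta$. The resulting D-module on
$V^*$ is the \emph{tautological system} $\tau(X,\phi,G,\beta)$ (see
Definition \ref{def}). Their main theorem is the following.

\begin{thm}[{\cite[Theorem 3.4]{LSY}}]\label{main}
Let $X$ be a union of finitely many $G$-orbits $X_l$, and put
$\cM=\tau(X,\phi,G,\beta)$.
\begin{enumerate}
\item $\cM$ is regular holonomic.
\item Let $X_l^\vee\subset V^*$ be the cone over the projective dual of
$\overline{X_l}$. On the dense open set $V^*_{gen}=V^*-\bigcup_lX_l^\vee$, the
solutions of $\cM$ form a local system of finite rank.
\item If the homogeneous coordinate ring $\CC[X]$ is Cohen--Macaulay, this
rank is at most $\deg X$.
\end{enumerate}
\end{thm}

The difficult assertion is regularity. The proof in \cite{LSY}, which follows
Hotta \cite{Hotta} and Kapranov \cite{Kapranov}, passes to the Fourier
transform of $\cM$ and quotes two general theorems. The first says that a
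twisted equivariant coherent D-module supported on finitely many orbits is
regular. It rests on the stability of regularity under direct and inverse
images, whose standard proof uses Deligne's theory of regular connections and
resolution of singularities \cite[Chapters 5--6]{HTT}. The second is
Brylinski's theorem \cite{Brylinski} that the Fourier transform preserves
regularity of monodromic modules. Brylinski proved it using nearby cycles, and
a later proof by Ito and Takeuchi \cite{IT} uses the irregular
Riemann--Hilbert correspondence. For homogeneous $X$, G\"orlach, Reichelt,
Sevenheck, Steiner and Walther \cite{GRSSW} obtain much finer information by
means of mixed Hodge modules.

The purpose of this paper is to show that neither theorem is needed. The idea
is as follows. Holonomicity holds because the symbols of the equations cut out
a small subvariety $\Lambda$ of $T^*V^*$. Modulo a prime $p$, the operators
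$a_i^p$ and $\partial_i^p$ are central, and on $\cM$ they satisfy the
(Frobenius twisted) equations of the \emph{same} variety $\Lambda$. Now let
$\theta$ be a coordinate vector field tangent to the support of a composition
factor. The Euler equation forces the symbol of $\theta$ to vanish on $\Lambda$
over a dense open part of that support. So $\theta$ acts nilpotently modulo
$p$. The ordinary differential equations obtained by restriction to curves
therefore divide a power of $d/dt$ modulo $p$, and this gives Fuchs' condition.
From D-module theory we use only the foundational facts that enter the
definition of regularity.

Proving regularity through nilpotence modulo $p$ is the method of Katz
\cite{Katz}, who applied it to Gauss--Manin connections. It has recently been
applied to quantum connections \cite{Chen}. The support of a D-module over the
center in characteristic $p$ has been studied by Kontsevich \cite{Kontsevich}
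and Bitoun \cite{Bitoun}. What appears to be new here is the observation that,
for every composition factor of a tautological system, the nilpotence follows
from the symbol computation that proves holonomicity.

Section 2 contains three classical lemmas, with their short proofs. We then
prove Theorem \ref{main} (section 3), in a form that also covers complete
intersections (section 4). In section 5 we show that the period integrals are
solutions, and derive the generators of the system for a partial flag variety.
No novelty is claimed for section 5, or for parts (2) and (3), where we
streamline the arguments of \cite{Kapranov,LSY}.

\section{Differential operators modulo $p$}

Let $A\subset\CC$ be a finitely generated subring, let $h$ be a nonzero element
of $A[a_1,\dots,a_n]$, and put
$$
S=A[a_1,\dots,a_n][1/h],\qquad D_S=\bigoplus_\alpha S\,\partial^\alpha,
\qquad \partial_i=\partial/\partial a_i .
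$$
A vector field $\xi=\sum g_i\partial_i$ has symbol
$\sigma(\xi)=\sum g_i\zeta_i\in S[\zeta]$. We write $P(g)$ for the result of
applying an operator $P$ to a function $g$. The first lemma is the
$p$-linearity of the $p$-curvature \cite[\S5]{Katz}, \cite[\S1.3]{BMR}.

\begin{lem}\label{frob}
Let $p$ be a prime. The map
$$
\Phi:S[\zeta]\to D_S/pD_S,\qquad
\sum g_\alpha\zeta^\alpha\mapsto\sum g_\alpha^p\,\partial^{p\alpha},
$$
is a ring homomorphism into the center. For a vector field $\xi\in D_S$,
\begin{equation}\label{power}
\Phi(\sigma(\xi))=\xi^p-\sum_i\xi^p(a_i)\,\partial_i .
\end{equation}
\end{lem}

\begin{proof}
Work modulo $p$. The map $g\mapsto\xi^p(g)$ is an $A$-linear derivation, and
$[\xi^p,g]=(\ad\xi)^pg=\xi^p(g)$. For $\xi=\partial_i$ this derivation kills
every $a_j$, so it is zero and $\partial_i^p$ is central. The functions $g^p$
are also central, and the first assertion follows.

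Let $P$ be the difference of the two sides of \eqref{power}. It has order less
than $p$ and commutes with every $a_j$. Since
$[\partial_j^k,a_j]=k\partial_j^{k-1}$ and $k$ is invertible for $0<k<p$, the
operator $P$ is a function. Hence $P=P(1)=0$.
\end{proof}

A connection $\nabla=d/dt+B$ on $\CC((t))^r$ is \emph{regular} if $t\nabla$
preserves a lattice, that is, a finitely generated $\CC[[t]]$-submodule that
spans $\CC((t))^r$. The next lemma is the local form of Katz's criterion
\cite[Theorem 13.0]{Katz}; see also \cite[Appendix A]{Chen}. The approach
through scalar operators goes back to Honda \cite{Honda}; see
\cite[Chapter III]{DGS}.

\begin{lem}\label{katz}
Suppose that $B$ has entries in $A((t))$. Suppose that for every large prime
$p$, each standard basis vector is sent into $pA((t))^r$ by some power of
$\nabla$. Then $\nabla$ is regular.
\end{lem}

\begin{proof}
Let $e$ be a standard basis vector, and let
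$$
L=\partial^\nu+b_1\partial^{\nu-1}+\dots+b_\nu\in\CC((t))[\partial]
$$
be the monic operator of least order that kills $e$, where $\partial$ acts as
$\nabla$. Choose a nonzero $\nu\times\nu$ minor of
$(e,\nabla e,\dots,\nabla^{\nu-1}e)$, and adjoin to $A$ the inverse of its
lowest coefficient. The minor becomes a unit of $A((t))$, so $b_i\in A((t))$ by
Cramer's rule. Invert also the lowest coefficients of the nonzero $b_i$, and
the finitely many exceptional primes.

Now reduce modulo a maximal ideal of $A$. The residue field $\kappa$ is finite,
and its characteristic is not exceptional. The reduction $\bar L$ is the monic
operator of least order that kills $\bar e$, and some $\partial^k$ kills
$\bar e$. Division with remainder gives
$$
\partial^k=Q\bar L\qquad\text{in }\kappa((t))[\partial].
$$
Give $t^i\partial^j$ the weight $i-j$. The relation $[\partial,t]=1$ is
homogeneous and the ring has no zero divisors, so the lowest weight parts of
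$Q$ and $\bar L$ also have product $\partial^k$. They must then have the same
orders as $Q$ and $\bar L$. So the lowest weight in $\bar L$ is that of
$\partial^\nu$, which says that
$$
\ord_tb_i=\ord_t\bar b_i\ge-i .
$$
Consequently $t\nabla$ preserves $\sum_{i<\nu}\CC[[t]]\,t^i\nabla^ie$. The sum
of these modules over the basis vectors $e$ is the required lattice.
\end{proof}

\begin{lem}[Eisenstein]\label{eis}
If $g\in\CC((t))$ is algebraic over $\CC(t)$, then its coefficients lie in a
finitely generated subring of $\CC$.
\end{lem}

\begin{proof}
We may assume $g=\sum_{k\ge0}g_kt^k$. Choose $P\in\CC[t,T]$ with $P(t,g)=0$ and
$P_T(t,g)=ct^\rho+\cdots$, $c\ne0$. For $k>\rho$, Taylor's formula shows that
$-cg_k$ is the coefficient of $t^{k+\rho}$ in $P(t,\sum_{i<k}g_it^i)$. So every
$g_k$ lies in the ring generated by $1/c$, $g_0,\dots,g_\rho$ and the
coefficients of $P$.
\end{proof}

\section{Regularity of tautological systems}

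Throughout this section, $H$ is a connected reductive group, and $V$ is an
$H$-module of dimension $n$ such that the image of $H$ in $GL(V)$ contains the
scalars. Let $\hX\subset V$ be a closed $H$-stable subset with ideal $I$, and
let $\chi:\fh\to\CC$ be the differential of an algebraic character of $H$.

Take dual bases $a_i$ of $V$ and $\zeta_i$ of $V^*$. The $a_i$ are coordinates
on $V^*$, and $I\subset\CC[\zeta]$. Let $D$ be the algebra of polynomial
differential operators on $V^*$. For $x\in\fh$ put
$Z_x=\sum_i(x\cdot a_i)\partial_i$. As a function of
$(f,v)\in V^*\times V=T^*V^*$, its symbol is $\langle f,xv\rangle$.

\begin{defn}\label{def}
Put $\cM=D/J$, where $J$ is the left ideal generated by
$$
q(\partial)\quad(q\in I),\qquad\qquad Z_x+\chi(x)\quad(x\in\fh).
$$
The system $\tau(X,\phi,G,\beta)$ of \cite{LSY} is the case in which
$H=G\times\CC^\times$, the second factor acts by scaling, $\hX$ is the cone
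over $\phi(X)$, and the character is $(g,c)\mapsto c^\beta$.
\end{defn}

We recall the definition of regularity \cite[\S\S3.4, 5.3, 6.1]{HTT}. A simple
holonomic module $\cN$ has irreducible support. Near a small enough smooth
dense affine open subset $Y$ of the support, $\cN$ is the direct image of a
vector bundle $\cE$ with integrable connection on $Y$. It is regular if, for
some such $Y$, the restriction of $\cE$ to every irreducible curve $C\subset Y$
is regular at every place of the function field $\CC(C)$. A holonomic module is
regular if its composition factors are. Places at infinity are included, so
this is regularity in the algebraic sense.

From now on we assume that $\hX$ is a finite union of $H$-orbits. The ideal $I$
is homogeneous, so the characteristic variety of $\cM$ is contained in
$$
\Lambda=\{(f,v)\in V^*\times V\mid v\in\hX,\ \langle f,\fh v\rangle=0\}.
$$
This is the union of the conormal bundles of the orbits. It has dimension $n$,
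so $\cM$ is holonomic.

\begin{lem}\label{conormal}
Every irreducible subvariety of $V^*$ has a smooth dense open subset $Y$ such
that $\langle T_fY,v\rangle=0$ whenever $f\in Y$ and $(f,v)\in\Lambda$.
\end{lem}

\begin{proof}
Partition the part of $\Lambda$ over the subvariety into finitely many smooth
irreducible locally closed pieces, on each of which $v$ stays in one orbit. By
generic smoothness, we can choose $Y$ so that over $Y$ each piece is either
empty or maps submersively to $Y$. A vector $\dot f\in T_fY$ then lifts to a
vector $(\dot f,\dot v)$ tangent to the piece through $(f,v)$. Here
$\dot v\in\fh v$, so $\langle f,\dot v\rangle=0$. Since $v\in\fh v$, the
function $\langle f,v\rangle$ vanishes on $\Lambda$. Differentiating it gives
$\langle\dot f,v\rangle=0$.
\end{proof}

Fix finitely many generators $q_i$ of $I$. Fix also a basis $x_j$ of $\fh$
consisting of root vectors and differentials of cocharacters. Put
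$\epsilon_j=0$ for the former and $\epsilon_j=1$ for the latter, and write
$Z_j=Z_{x_j}$.

\begin{lem}\label{fermat}
Let $u$ be an element of a subquotient of $\cM$. For all large primes $p$, we
have $x_j^p-\epsilon_jx_j\in p\,\ZZ[x_j]$ in $\operatorname{End}V$, and
$$
q_i(\partial)^pu=0,\qquad (Z_j^p-\epsilon_jZ_j)u\in p\,\ZZ[Z_j]u .
$$
\end{lem}

\begin{proof}
Let $Q$ be $q_i(\partial)$, or $Z_j$ for a root vector $x_j$ (which is
nilpotent on $V$). The derivation $\ad Q$ is nilpotent on each generator
$a_k,\partial_k$, hence locally nilpotent on $D$. Since $Q$ kills the generator
of $\cM$, it is locally nilpotent on $\cM$ and on its subquotients.

If $x_j$ comes from a cocharacter, then $x_j$ on $V$ and $\ad Z_j$ on $D$ are
diagonalizable with integer eigenvalues. The same then holds for $Z_j$ on
$\cM$, since it acts on the generator by the integer $-\chi(x_j)$. So for some
$m$, the polynomial $b(T)=\prod_{|k|\le m}(T-k)$ satisfies $b(x_j)=0$ and
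$b(Z_j)u=0$. For $p>2m$ it divides $T^p-T$ modulo $p$.
\end{proof}

\begin{thm}\label{regular}
If $\hX$ is a finite union of $H$-orbits, then $\cM$ is regular holonomic.
\end{thm}

\begin{proof}
Let $\cN=Du$ be a composition factor. Choose $Y$ and $\cE$ as in the definition
of regularity, with $Y$ small enough for Lemma \ref{conormal} to hold. Let
$C\subset Y$ be an irreducible curve, and let $t$ be a uniformizer at a place
of $\CC(C)$, so that $\CC(C)\subset\CC((t))$.

\smallskip
\emph{Step 1: a relation among symbols.}
Let $\cO$ be the local ring of $V^*$ at the generic point of $C$, and lift $t$
to $\cO$. Choose a regular system of parameters $(y,z)$ of $\cO$ such that the
tuple $z$ defines $Y$. Then $(t,y,z)$ are \'etale coordinates. Let
$\theta=\partial_t,\partial_y,\partial_z$ be the dual commuting vector fields,
so that
\begin{equation}\label{chain}
\partial_i=\partial_i(t)\,\theta+\sum_k\partial_i(y_k)\,\partial_{y_k}
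+\sum_k\partial_i(z_k)\,\partial_{z_k}.
\end{equation}
In these coordinates, the direct image of $\cE$ has the form
\cite[\S\S1.5--1.6]{HTT}
$$
\cO\otimes_{\CC[a]}\cN=\bigoplus_\alpha\partial_z^\alpha E .
$$
Here $E$ is the stalk of $\cE$. It is killed by $z$ and free over $\cO/(z)$,
and $\theta,\partial_y$ act on it through the connection. Fix a basis
$e_1,\dots,e_r$ of $E$. The map $\cO\to\CC(C)\subset\CC((t))$ gives a map
$E\to\CC((t))^r$, which carries $\theta$ to an operator $\nabla=d/dt+B$. We
have to show that $\nabla$ is regular.

The field $\theta$ is tangent to $Y$. By Lemma \ref{conormal}, its symbol
vanishes on the part of $\Lambda$ over $Y$, wherever it is defined. The
Nullstellensatz gives an identity in $\cO[\zeta]$:
\begin{equation}\label{null}
\sigma(\theta)^m=\sum_iF_i\,q_i+\sum_jF'_j\,\sigma(Z_j)+\sum_kF''_k\,z_k .
\end{equation}

\smallskip
\emph{Step 2: a ring of definition.}
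Any finite subset of $\cO$ lies in a subring $S=A[a][1/h]\subset\cO$ as in
section 2. We can therefore choose $S$ so that:
\begin{itemize}
\item $t,y,z\in S$ and $\theta,\partial_y,\partial_z\in D_S$;
\item the $q_i$ and the matrices of the $x_j$ are defined over $A$, and
$F_i,F'_j,F''_k\in S[\zeta]$;
\item $E_S=\sum_lSe_l$ is stable under $\theta$ and $\partial_y$;
\item $u\in D_SE_S$, and every $e_l$ lies in $D_Su$.
\end{itemize}
Enlarge $A$, by Lemma \ref{eis}, to contain the Laurent coefficients of the
restrictions of the $a_i$ and $1/h$ to $C$. Then $S$ maps into $A((t))$. So
$E_S$ maps into $A((t))^r$, and $B$ has entries in $A((t))$.

Put $\cN_S=D_Su=D_SE_S$. By \eqref{chain} and the Leibniz rule,
$\bigoplus_\alpha\partial_z^\alpha E_S$ is stable under $D_S$, so it equals
$\cN_S$. In particular, for every prime $p$,
\begin{equation}\label{summand}
E_S\cap p\,\cN_S=pE_S .
\end{equation}

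\smallskip
\emph{Step 3: the $p$-th power of the relation.}
Let $p$ be a large prime. In $D_S/pD_S$ we have
$$
\Phi(q_i)=q_i(\partial)^p,\qquad
\Phi(\sigma(Z_j))=Z_j^p-\epsilon_jZ_j,\qquad
\Phi(\sigma(\theta))=\theta^p .
$$
The first formula is clear. The second follows from \eqref{power}, because
$Z_j^p(a_i)=x_j^pa_i\equiv\epsilon_jx_ja_i$ by Lemma \ref{fermat}. For the
third, the vector field $\sum_i\theta^p(a_i)\partial_i$ acts on $S/pS$ as the
derivation $\theta^p$. So it kills $t,y,z$, and it is zero by \eqref{chain}.

By Lemma \ref{fermat}, $\Phi(q_i)$ and $\Phi(\sigma(Z_j))$ kill the generator
$u$ of $\cN_S/p\,\cN_S$. They are central, so they kill the whole module. Also
$\Phi(z_k)=z_k^p$ kills $E_S$. Applying $\Phi$ to \eqref{null} therefore gives
$\theta^{pm}E_S\subset p\,\cN_S$. By \eqref{summand},
$$
\theta^{pm}E_S\subset pE_S .
$$
So $\nabla^{pm}$ sends the standard basis into $pA((t))^r$, and $\nabla$ is
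regular by Lemma \ref{katz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The orbits of $H=G\times\CC^\times$ in $\hX$ are $\{0\}$ and the punctured
cones $\hX_l$ over the $X_l$. So (1) is a case of Theorem \ref{regular}.

By the definition of the projective dual, $X_l^\vee$ is the closure of the
image in $V^*$ of the conormal bundle of $\hX_l$. (It is $\{0\}$ if the dual is
empty.) This bundle has dimension $n$ and is stable under scaling $v$, so
$\dim X_l^\vee<n$. Over $V^*_{gen}$ only the zero section of $\Lambda$ remains.
Hence $\cM$ is a vector bundle with integrable connection there
\cite[\S2.2]{HTT}, which proves (2).

The rank of this bundle is the dimension of the fiber $\cM/\fm_f\cM$ at any
$f\in V^*_{gen}$. The fiber is the quotient of $D/\fm_fD=\CC[\zeta]$ by the
image of $J$. For $x\in\fh$, let $\ell_x$ be the linear form
$v\mapsto\langle f,xv\rangle$. The image of $J$ contains $I$. For each
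homogeneous $g\in\CC[\zeta]$, it also contains the image of
$g(\partial)(Z_x+\chi(x))$, which is $g\ell_x$ plus terms of lower degree. By
induction on the degree, any homogeneous polynomials that span
$\CC[X]/(\ell_x:x\in\fh)$ also span the fiber.

Put $d=\dim X$. Since $f\in V^*_{gen}$, the linear space of forms $\ell_x$ has
no common zero on $X$. The same is then true of $d+1$ general members
$\ell_0,\dots,\ell_d$. So $\CC[X]$ is a finite graded module over the
polynomial ring $\CC[\ell_0,\dots,\ell_d]$. If it is Cohen--Macaulay it is
free, and its Hilbert polynomial shows that its rank is $\deg X$. Thus
$$
\dim\cM/\fm_f\cM\le\dim\CC[X]/(\ell_0,\dots,\ell_d)=\deg X ,
$$
which proves (3).
\end{proof}

\begin{rem}
The forms $\ell_x$ may span a space of dimension greater than $d+1$. This is
why we select $d+1$ of them, instead of using all of them as in \cite{LSY}.
\end{rem}

\section{Examples}

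The first example is a further case of Theorem \ref{regular}. The other two
show where the hypotheses enter the proof.

\begin{exm}[Complete intersections]\label{ci}
Let $X$ be a projective $G$-variety with finitely many orbits. Let
$\phi_i:X\to\PP V_i$ be equivariant morphisms and $\beta_i$ integers, for
$1\le i\le s$. Take $V=\bigoplus V_i$, $H=G\times(\CC^\times)^s$, and the
character $\prod c_i^{\beta_i}$. Let $\hX$ be the union over $x\in X$ of the
direct sums of the lines $\phi_i(x)$. It is closed because $X$ is projective,
and $I$ is the multihomogeneous ideal of the image of $X$. The $H$-orbit of a
point $(v_1,\dots,v_s)$ over $x$ is determined by the $G$-orbit of $x$ and the
set of $i$ with $v_i\ne0$. So $\cM$ is regular holonomic. This includes the
systems attached to several line bundles in \cite[section 5]{LSY}.
\end{exm}

\begin{exm}[A system without the Euler equation]
Let $\CC^\times$ act on $\CC^2$ with weights $1,-1$, and take the orbit
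$\zeta_1\zeta_2=1$. The operators are $\partial_1\partial_2-1$ and
$a_1\partial_1-a_2\partial_2$. They kill the Bessel series
$\sum_k(a_1a_2)^k/k!^2$, and the system is irregular at infinity. Here the
group does not contain the scalars, and Lemma \ref{conormal} fails: $\Lambda$
has points with $v\ne0$ over a general point of $V^*$.
\end{exm}

\begin{exm}[A nonintegral parameter]
In one variable, \eqref{power} reads $a^p\partial^p=(a\partial)^p-a\partial$.
On the module defined by $a\partial+\beta$, this central element acts by
$\beta-\beta^p$ (cf.\ \cite{Kontsevich}). It vanishes modulo $p$ when $\beta$
is an integer, as it is in the definition of \cite{LSY}. Hotta's argument also
allows arbitrary complex parameters, which we do not treat.
\end{exm}

\section{Periods and generators for partial flag varieties}

We now recover \cite[Theorem 5.4]{LSY}, together with the statement about
periods of complete intersections that follows it there. In Example \ref{ci},
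let $X$ be smooth of dimension $d$, and assume that there is an equivariant
isomorphism
$$
\phi_1^*\cO(1)\otimes\dots\otimes\phi_s^*\cO(1)\cong K_X^{-1}.
$$
For general $f=(f_1,\dots,f_s)\in V^*$, the product $f_1\cdots f_s$ is a
nonzero section of $K_X^{-1}$. Its reciprocal $\omega_f$ is a meromorphic top
form on $X$ (cf.\ \cite{HLZ}). A period integral is a function
$\Pi(f)=\int_\Gamma\omega_f$, where $\Gamma$ is a fixed $d$-cycle and $f$
ranges over a small open set for which the poles avoid $\Gamma$. When $\Gamma$
is a tube over a cycle in the CY manifold $f_1=\dots=f_s=0$, this is a period
of the Poincar\'e residue of $\omega_f$.

For a flag variety, \cite{LSY} uses instead a form $\Omega/(f_1\cdots f_s)$.
The numerator $\Omega$ is a nowhere vanishing section of
$K_X\otimes K_X^{-1}=\cO_X$, so that form is a fixed constant multiple of
$\omega_f$.

\begin{thm}\label{periods}
The period integrals are solutions of the system of Example \ref{ci} with
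$\beta_1=\dots=\beta_s=1$.
\end{thm}

\begin{proof}
Let $q\in I$ have multidegree $(k_1,\dots,k_s)$. Differentiation with respect
to $f$ gives
$$
q(\partial)\,\omega_f=\Big(\prod_i(-1)^{k_i}k_i!\Big)\,
\frac{q}{f_1^{k_1}\cdots f_s^{k_s}}\Big|_X\,\omega_f=0 .
$$
Next, let $(g,c)\in H$ be near the identity. Then
$\omega_{f\circ(g,c)}=(c_1\cdots c_s)^{-1}g^*\omega_f$, and $g\Gamma$ is
homologous to $\Gamma$ in the complement of the poles. Hence
$\Pi(f\circ(g,c))=(c_1\cdots c_s)^{-1}\Pi(f)$. The flow of $Z_x$ is
$f\mapsto f\circ\exp(tx)$, so differentiating gives $(Z_x+\chi(x))\Pi=0$.
\end{proof}

Let $G=SL_N$, and let $X$ be the variety of flags
$E_1\subset\dots\subset E_r\subset E_{r+1}=\CC^N$ with $\dim E_i=d_i$, where
$0=d_0<d_1<\dots<d_{r+1}=N$. Its tangent bundle has a filtration with quotients
$\operatorname{Hom}(E_i,E_{i+1}/E_i)$. Taking determinants gives
$$
K_X^{-1}=\bigotimes_{i=1}^r(\det E_i^*)^{n_i},\qquad
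n_i=d_{i+1}-d_{i-1}\ge2 .
$$
Put $U_i=\wedge^{d_i}\CC^N$ and $W=\bigotimes_i\operatorname{Sym}^{n_i}U_i$.
The Pl\"ucker, Veronese and Segre maps give an embedding
$\phi:X\hookrightarrow\PP W$ with $\phi^*\cO(1)=K_X^{-1}$.

Let $R=\operatorname{Sym}(U_1^*\oplus\dots\oplus U_r^*)$ be the
$\ZZ^r$-graded polynomial ring in the Pl\"ucker coordinates $z$, and put
$\mathbf n=(n_1,\dots,n_r)$. The monomials $z^v$ of multidegree $\mathbf n$
form a basis $\zeta_v$ of $W^*=R_{\mathbf n}$. Let $a_v$ be the dual basis, and
write $\partial_v=\partial/\partial a_v$. The cone over $\phi(X)$ spans the
irreducible submodule $V_\lambda\subset W$ generated by the highest weight
vector.

\begin{thm}
The system $\tau(X,\phi,SL_N,1)$ is regular holonomic, and the period integrals
of the CY hypersurfaces in $X$ are among its solutions. Its left ideal is
generated by the $Z_x$ with $x\in\mathfrak{sl}_N$, the Euler operator
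$\sum a_v\partial_v+1$, and
$$
\sum c_v\partial_v\quad\Big(\sum c_v\zeta_v\in V_\lambda^\perp\Big),\qquad
\partial_u\partial_v-\partial_{u'}\partial_{v'}\quad(u+v=u'+v').
$$
\end{thm}

\begin{proof}
The first sentence follows from Theorems \ref{main} and \ref{periods}. For the
second, we must show that $V_\lambda^\perp$ and the binomials
$\zeta_u\zeta_v-\zeta_{u'}\zeta_{v'}$ generate $I$.

Let $\fa\subset R$ be the ideal of $X$ in $\prod\PP U_i$. It is generated by
elements of total degree two, by the following argument of Kostant (cf.\
\cite{Lichtenstein}). View the dual of $R_{\mathbf k}$ as a space of partially
symmetric tensors in $\bigotimes U_i^{\otimes k_i}$. Then
$\fa_{\mathbf k}^\perp$ is the Cartan component, the irreducible submodule
generated by the product $w_0$ of the highest weight vectors. Let $w$ be a
tensor in this dual that is killed by all multiples of the quadrics in $\fa$.
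Then in each pair of tensor slots, $w$ lies in the Cartan component of that
pair. The Casimir operator is a linear combination of the Casimir operators of
single slots and of pairs of slots, so it acts on $w$ by the same scalar as on
$w_0$. Let $\mu$ be the weight of $w_0$, and $2\rho$ the sum of the positive
roots. Every other constituent has a highest weight $\nu<\mu$, and its Casimir
eigenvalue is smaller by $(\mu-\nu,\mu+\nu+2\rho)>0$. Hence
$w\in\fa_{\mathbf k}^\perp$, as required.

Since every $n_i\ge2$, these quadrics have multidegree at most $\mathbf n$ in
each entry. Therefore
$$
\fa_{k\mathbf n}=R_{(k-1)\mathbf n}\,\fa_{\mathbf n}\quad(k\ge1),\qquad
\fa_{\mathbf n}=V_\lambda^\perp .
$$
The ideal $I$ is the inverse image of $\bigoplus_k\fa_{k\mathbf n}$ under the
surjection $\psi:\CC[\zeta]\to\bigoplus_kR_{k\mathbf n}$, $\zeta_v\mapsto z^v$.
So it is generated by $V_\lambda^\perp$ and $\ker\psi$.

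The kernel is spanned by differences of monomials with the same image. Two such
monomials of degree $k$ are two ways of distributing one collection of
Pl\"ucker coordinates among $k$ boxes, with $n_i$ coordinates of $U_i$ in each
box. One passes from the first to the second by repeatedly exchanging two
coordinates of the same $U_i$ between two boxes. Each exchange changes the
monomial by a multiple of one of the stated binomials. This completes the
proof.
\end{proof}

\end{document}
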